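\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{lemme}[theo]{Lemma}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of Cobham's Theorem\\[2mm] for primitive substitutions}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.6cm}

\noindent
{\bf Abstract} F. Durand proved that two primitive substitutions which generate, through morphisms, the same non-periodic sequence have multiplicatively dependent dominant eigenvalues. We deduce this directly from the theorems of Perron and Kronecker, by exhibiting two very close occurrences of a single prefix.

\section{Introduction}

In 1969 A. Cobham \cite{Co1} showed that a set of integers recognized by finite automata in two multiplicatively independent bases is ultimately periodic. By \cite{Co2}, this is a statement about substitutions of constant length. In 1998 F. Durand \cite[Theorem 14]{Du1} obtained its analogue for primitive substitutions of arbitrary length, where the dominant eigenvalue takes the place of the base:

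\vspace{0.3cm}

{\it Suppose a sequence $X$ is a morphic image of the fixed point of each of two primitive substitutions. If their dominant eigenvalues are multiplicatively independent, then $X$ is periodic.}

\vspace{0.3cm}

The proof in \cite{Du1} rests on the theory of return words, in particular on the finiteness of the set of derived sequences, and passes through a comparison of the spectra of substitutions having a common fixed point. A shorter route comes from a result of C. Holton and L. Zamboni \cite{HZ}: the frequencies of the factors of a non-periodic primitive substitutive sequence lie in finitely many geometric progressions, whose ratio is given by the dominant eigenvalue (see also \cite{Du4,CD}). It requires the existence of these frequencies, and a uniform bound on the number of ways a factor can sit in the images of letters. For constant length, short proofs have been given by E. Coven, A. Dykstra and M. LeMasurier \cite{CDL} in a dynamical setting, and by T. Krebs \cite{Kr} for Cobham's original statement. The theorem was extended to sequences with the same language in \cite{Du2} and to non-primitive substitutions in \cite{Du3,Du5}; we are not concerned with these extensions.

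The proof given here uses no return words, frequencies, recognizability or pigeonhole argument. It goes as follows. Let $\alpha$ and $\beta$ be the two eigenvalues. Because of the first substitution, a long prefix of $X$ occurs again near the position $c\alpha^n$. Because of the second, a long prefix occurs again near the position $c'\beta^m$. If $\alpha$ and $\beta$ are independent, these two positions can be made distinct but relatively very close. The shorter of the two prefixes then has a small period, and it is long enough to impose this period on the whole of $X$.

The ingredients have precedents. Kronecker's Theorem is the classical tool for proving that letters occur with bounded gaps \cite{Ha}, and it is combined with the asymptotic lengths of the images of words, for that purpose, in \cite[Section 5]{Du3}. The closest argument to ours is that of Krebs \cite{Kr}, who turns two nearly equal powers of integer bases into local periods, which he then glues together. Lemma \ref{overlap} below is a form of the standard argument which bounds the powers occurring in a primitive substitutive sequence (see \cite{Mo} and \cite[Theorem 24]{DHS}). What we add is the remark that Kronecker's Theorem, applied to two occurrences of a {\it prefix}, one supplied by each substitution, yields the period at once.

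\vspace{0.3cm}

Section 2 fixes the notation and states the two classical theorems, which are the only results we quote in the proof. Section 3 contains three short lemmas, followed by the proof of the theorem.

\section{Definitions and classical results}

\subsection{Words and sequences}

Alphabets are finite. We write $A^*$ for the set of words on the alphabet $A$, $A^+$ for the set of non-empty words, and $|u|$ for the length of $u$. The letters of words and sequences are numbered from $0$. For a word or a sequence $X$ we put $X_{[i,j]}=X_iX_{i+1}\cdots X_j$. If $u=X_{[i,j]}$, then $u$ is a {\it factor} of $X$ and $i$ is an {\it occurrence} of $u$; when $i=0$, $u$ is a {\it prefix}. A sequence $X$ is {\it periodic} if there is an integer $p\geq 1$ such that $X_{k+p}=X_k$ for all $k\geq 0$.

\subsection{Morphisms and substitutions}

A {\it morphism} $\phi : A\rightarrow C^*$ is extended to words and sequences by concatenation. Its matrix $M_\phi$ has, in row $d\in C$ and column $c\in A$, the number of occurrences of $d$ in $\phi(c)$. Composing morphisms multiplies their matrices.

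A {\it substitution} $\tau=(\tau,A,a)$ is a morphism $\tau : A\rightarrow A^+$ together with a letter $a$ such that $\tau(a)$ begins with $a$. Its {\it fixed point} is the sequence $x$ beginning with $a$ and satisfying $\tau(x)=x$. Every word $\tau^n(a)$ is a prefix of $x$. The substitution is {\it primitive} if some power of $M_\tau$ has only positive entries. Its {\it dominant eigenvalue} is the spectral radius of $M_\tau$.

\subsection{The theorems of Perron and Kronecker}

\begin{theo}
\label{perron}
{\rm (Perron; Theorem 8.5.1 in \cite{HJ})} Let $M$ be a non-negative square matrix, some power of which has only positive entries, and let $\alpha$ be its spectral radius. Then $\alpha>0$, and $M^n/\alpha^n$ converges to a matrix with only positive entries.
\end{theo}

\begin{theo}
\label{kronecker}
{\rm (Kronecker; Theorem 438 in \cite{HW})} Let $\theta$ be irrational and $\gamma$ be real. For every $\varepsilon>0$ there are integers $n,m$, with $n$ arbitrarily large, such that $|n\theta-m-\gamma|<\varepsilon$.
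\end{theo}

Two positive numbers $\alpha$ and $\beta$ are {\it multiplicatively independent} if $\alpha^k\neq\beta^l$ for all positive integers $k$ and $l$. Suppose this holds, with $\alpha,\beta>1$, and let $t>0$. Taking $\theta=\log\alpha/\log\beta$ and $\gamma=-\log t/\log\beta$ in Theorem \ref{kronecker}, we obtain a sequence of pairs of positive integers $(n,m)$ along which
\begin{equation}
\label{dense}
n\rightarrow+\infty,\qquad m\rightarrow+\infty\qquad\text{and}\qquad \beta^m/\alpha^n\rightarrow t .
\end{equation}

\section{Cobham's Theorem for primitive substitutions}

\subsection{Three lemmas}

In this subsection $(\tau,A,a)$ is a primitive substitution on at least two letters, $x$ is its fixed point and $\alpha$ is its dominant eigenvalue. If $M_\tau^k$ has only positive entries, then $|\tau^{kn}(a)|\geq 2^n$ for all $n$. Hence $|\tau^n(a)|\rightarrow+\infty$ and, by Theorem \ref{perron}, $\alpha>1$.

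\begin{lemme}
\label{lengths}
Let $\phi : A\rightarrow C^*$ be a morphism which does not erase every letter. For each $u\in A^+$ the limit
$$
\lambda(u)=\lim_{n\rightarrow+\infty}\frac{|\phi\tau^n(u)|}{\alpha^n}
$$
exists and is positive. Moreover $\lambda(uu')=\lambda(u)+\lambda(u')$.
\end{lemme}
Proof: For a letter $c$, the length $|\phi\tau^n(c)|$ is the sum of the column $c$ of $M_\phi M_\tau^n$. As $M_\phi$ is non-negative and non-zero, Theorem \ref{perron} gives a positive limit. For words, add the lengths of the images of the letters. \hfill $\Box$

\begin{lemme}
\label{recurrence}
Every prefix of $x$ has infinitely many occurrences in $x$.
\end{lemme}
Proof: For a suitable $k$, each block of $x=\tau^k(x_0)\tau^k(x_1)\cdots$ contains $a$, so $a$ occurs infinitely often in $x$. Since $x=\tau^n(x)$, so does $\tau^n(a)$, for every $n$. Finally, every prefix of $x$ is a prefix of some $\tau^n(a)$. \hfill $\Box$

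\begin{lemme}
\label{overlap}
Let $h : A\rightarrow C^+$ be a morphism, $X=h(x)$, and $w\in A^+$ a word containing all the factors of length $2$ of $x$. Suppose $h(w)$ has two occurrences $i$ and $i+p$ in $X$, with
$$
0<p\leq\min_{c\in A}|h(c)| .
$$
Then $X$ is periodic.
\end{lemme}
Proof: Put $W=h(w)$ and let $k\geq 0$. In $X=h(x_0)h(x_1)\cdots$ the position $k$ belongs to some block $h(x_r)$, and the next block has at least $p$ letters. Thus $X_{[k,k+p]}$ is a factor of $h(x_rx_{r+1})$, hence of $W$, say $X_{[k,k+p]}=W_{[s,s+p]}$. Reading $W$ first at its occurrence $i+p$ and then at its occurrence $i$, we get
$$
X_k=W_s=X_{i+p+s}=W_{s+p}=X_{k+p}. \eqno\Box
$$

\subsection{Proof of the theorem}

The morphisms in the following statement are arbitrary. Theorem 14 of \cite{Du1} is its contrapositive for letter to letter morphisms.

\begin{theo}
\label{main}
Let $(\tau,A,a)$ and $(\sigma,B,b)$ be primitive substitutions, with fixed points $x$ and $y$ and dominant eigenvalues $\alpha$ and $\beta$. Let $X$ be an infinite sequence such that $X=\phi(x)=\psi(y)$ for some morphisms $\phi$ and $\psi$. If $\alpha$ and $\beta$ are multiplicatively independent, then $X$ is periodic.
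\end{theo}
Proof: If $A$ or $B$ has a single letter, $X$ is clearly periodic. Otherwise $\alpha,\beta>1$ and the lemmas apply to both substitutions. Let $\lambda$ and $\mu$ be the functions given by Lemma \ref{lengths} for $(\tau,\phi)$ and for $(\sigma,\psi)$, and put $\delta=\min_{c\in A}\lambda(c)>0$.

Let $w$ be a prefix of $x$ containing all the factors of length $2$ of $x$. By Lemma \ref{recurrence}, there is a non-empty word $v$ such that $vb$ is a prefix of $y$, and there are arbitrarily long words $u$ such that $uw$ is a prefix of $x$. Since $\lambda(u)\geq\delta|u|$, we can take $u$ so long that $\lambda(u)\mu(b)>\lambda(w)\mu(v)$. The number $t=(\lambda(u)+\delta/2)/\mu(v)$ then satisfies
$$
0<t\mu(v)-\lambda(u)<\delta\qquad\text{and}\qquad\lambda(w)<t\mu(b).
$$
Along the pairs $(n,m)$ given by (\ref{dense}) we have $|\phi\tau^n(z)|/\alpha^n\rightarrow\lambda(z)$ for all $z\in A^+$, and $|\psi\sigma^m(z)|/\alpha^n\rightarrow t\mu(z)$ for all $z\in B^+$. The inequalities above being strict, there is a pair $(n,m)$ such that
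\begin{equation}
\label{close}
0<|\psi\sigma^m(v)|-|\phi\tau^n(u)|<\min_{c\in A}|\phi\tau^n(c)|
\end{equation}
and
\begin{equation}
\label{short}
|\phi\tau^n(w)|<|\psi\sigma^m(b)| .
\end{equation}

Put $W=\phi\tau^n(w)$. As $X=\phi\tau^n(x)=\psi\sigma^m(y)$, both $W$ and $\psi\sigma^m(b)$ are prefixes of $X$. By (\ref{short}), $W$ is therefore a prefix of $\psi\sigma^m(b)$. Taking the images of the prefixes $uw$ of $x$ and $vb$ of $y$, we obtain
$$
X=\phi\tau^n(u)\,W\cdots\qquad\text{and}\qquad X=\psi\sigma^m(v)\,W\cdots .
$$
By (\ref{close}), these two occurrences of $W$ satisfy the hypothesis of Lemma \ref{overlap} with $h=\phi\tau^n$. Hence $X$ is periodic. \hfill $\Box$

\end{document}
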